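# Legislative Bargaining in Large Weighted Voting Games: Limit Payoffs and Proportionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Baron–Ferejohn model of legislative bargaining under weighted voting, and ask what the players earn when the legislature is large. For the Shapley value this question is answered by classical limit theorems. For bargaining equilibria it was answered by Snyder, Ting and Ansolabehere (2005) only for replicas of a fixed game. We remove the replication assumption. Suppose that each player's probability of proposing is at least a constant fraction of her weight, a condition that cannot be dropped. If all weights are at most $\Delta$, we show that equilibrium payoffs are within $O(\sqrt\Delta)$ of an explicit formula in $\ell_1$ distance, uniformly in the discount factor. This rate is optimal. The formula tells us exactly when payoffs are proportional to weights, and under a strict version of this criterion the error falls to $O(\Delta)$. We then allow large players alongside the small ones. The corresponding oceanic game has a unique equilibrium payoff vector, and finite games approach it at the same optimal rate. Finally, for arbitrary voting rules, we approximate the payoffs by the solution of a concave program.

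## 1 Introduction

Coalition governments, shareholder meetings and international councils decide by weighted voting. A basic question about such bodies is how the weight of a member translates into a share of the benefits. The simplest hypothesis, which goes back to Gamson (1961), is that shares are proportional to weights. This can fail badly in a small committee, so one looks for laws that hold when there are many voters.

The standard non-cooperative model is that of Baron and Ferejohn (1989). A randomly recognized player proposes a division of a budget, and the process repeats until a winning coalition accepts. The stationary equilibrium payoffs are unique (Eraslan and McLennan, 2013). However, they are defined by a fixed point in which every player solves a knapsack problem, and they have no general closed form.

For cooperative solution concepts, large voting games are well understood. The Shapley value and the nucleolus approach the weights whenever the largest weight tends to zero (Neyman, 1982; Kurz et al., 2014). For the Shapley value there is also a limit theory with a few large players and an *ocean* of small ones (Shapiro and Shapley, 1978; Milnor and Shapley, 1978). The counterpart for bargaining, due to Snyder et al. (2005), takes a fixed game with integer weights and replicates every player many times. It does not cover a legislature in which the weights are all different, or one with a single large party. To our knowledge, the limit behavior of such games has remained open.

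### 1.1 Our contribution

We answer the following question.

> *What are the Baron–Ferejohn payoffs of a large weighted voting game that is not a replica, and how quickly is the limit approached?*

Let $w$ be the normalized weights, $q$ the quota, $p$ the recognition probabilities and $\delta$ the discount factor. Let $\eta$ be a lower bound on the ratios $p_i/w_i$.

We start with games in which all weights are at most $\Delta$. We show that the payoffs are within $\sqrt{8\Delta/(\eta(1-q))}$ of a vector proportional to
$$\operatorname{median}\{\,tp_i,\ w_i,\ tp_i/(1-\delta)\,\},$$
where $t$ solves one equation in one variable (Theorem 3.4). The order $\sqrt\Delta$ is optimal even under equal recognition, and the conclusion fails when $\eta$ is of order $\Delta$. This contrasts with the nucleolus, whose error is always $O(\Delta)$. We recover the rate $O(\Delta)$ under a non-degeneracy condition, which holds in particular for $p=w$ (Theorem 3.6).

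We then add large players. We prove that the oceanic bargaining game has a unique payoff vector, and that the finite game is within $O(\sqrt\Delta)$ of it, where $\Delta$ now measures only the small players (Theorem 4.2). The bound is uniform in the discount factor and in the number and sizes of the large players. For $p=w$ we characterize when the limit is proportional. Under simple majority, this happens exactly when the large players can be divided into two groups, neither holding more than half of the weight. We also give a formula for the case in which large players propose as rarely as small ones.

Lastly, the same method applies to any voting rule, with a concave program in place of the formula (Theorem 5.1).

### 1.2 Related Work

The closest work is Snyder et al. (2005). For sufficiently large replicas they obtain exact proportionality, apart from a corner case in which light players earn more because of their proposal power. Kurz et al. (2014) give an explicit sufficient number of replicas for the nucleolus to equal the weights. They note that, combined with Montero (2006), this recovers the proportionality result for bargaining. Their condition requires integer weights, each shared by many players. Montero (2017) characterizes exact proportionality in a finite game and shows that departures from it can be substantial. None of these results bounds the departure in a general large game.

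With equal weights, Eraslan (2002) and Kalandrakis (2015) characterize the equilibrium. They separate the players who are always, sometimes and never bought, and the same three groups appear in our formula. Kalandrakis (2006) shows that suitable recognition probabilities can produce any payoff vector, so every limit formula must involve $p$. Eraslan and McLennan (2013) prove uniqueness for general voting rules by a fixed point index argument, and Evdokimov (2026) extends this approach. These arguments do not give error bounds. See Eraslan and Evdokimov (2019) for a survey.

Oceanic games are due to Milnor and Shapley (1978). Limits with large and small players were studied by Dubey and Shapley (1979) for the Banzhaf index, and by Galil (1974) for the nucleolus.

We borrow two tools from market equilibrium. The program in Section 5 is of the type introduced by Eisenberg and Gale (1959). Summing logarithms of price ratios over a balanced flow of money, as we do in Lemma 4.4, is a known device for linear exchange markets (Devanur et al., 2016).

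## 2 Model and definitions

### 2.1 The bargaining game

There is a finite set $N$ of at least two players. Player $i$ has weight $w_i>0$ and recognition probability $p_i>0$. We write $x(S)=\sum_{i\in S}x_i$, and normalize so that $w(N)=p(N)=1$. A coalition $S$ wins if $w(S)\ge q$, where $1/2\le q<1$. Player $j$ is a *veto player* if $N\setminus\{j\}$ loses. Throughout, $\eta\in(0,1]$ denotes a number such that
$$p_i\ge\eta w_i \tag{1}$$
for all $i$, unless we say otherwise.

**Protocol.** In each round, player $i$ is recognized with probability $p_i$ and proposes a division of one unit. If a winning coalition accepts, the game ends. Otherwise a new round starts, and payoffs are discounted by $\delta\in(0,1]$. When $\delta=1$ we assume that there is no veto player.

### 2.2 Equilibria

In a stationary equilibrium with expected payoffs $v$, the vote of player $k$ costs $\delta v_k$, and each proposer buys a cheapest winning coalition. Let $K_i$ be the set of indicator vectors of the winning coalitions that contain $i$.

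**Definition 2.1.** An *equilibrium* consists of a probability vector $v$ on $N$ and, for each $i$, a lottery $\lambda_i$ over the minimizers of $v\cdot m$ in $K_i$, such that
$$v_kz_k=p_ks_k\qquad\text{for all }k. \tag{2}$$
Here $s_i=1-\delta\min_{m\in K_i}v\cdot m$ is the *surplus* of proposer $i$, the vector $\mu=\sum_ip_i\,\mathbb E_{\lambda_i}[m]$ lists the inclusion probabilities, and $z_k=1-\delta\mu_k$.

Equation (2) is the accounting identity $v_k=p_ks_k+\delta\mu_kv_k$. For $\delta<1$, its solutions are exactly the payoffs of stationary subgame perfect equilibria (Eraslan and McLennan, 2013). For $\delta=1$ we take it as the definition, which amounts to considering equilibria without delay. Our proofs use only Definition 2.1.

**Fact 2.2.** *An equilibrium exists, and in every equilibrium all $v_k$, $s_k$ and $z_k$ are positive. This remains true if each $K_i$ is enlarged to a compact subset of $[0,1]^N$.*

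Proofs that are omitted from the main text appear in the appendices.

## 3 Analysis of games with small players

In this section, $\Delta=\max_iw_i$.

### 3.1 Definition of the limit payoffs

Suppose that votes are traded at a common price per unit of weight. A player who proposes very often is too expensive and is never bought. A player who proposes very rarely is cheap and is always bought. Everybody else is paid the common price. This suggests the following definition.

**Definition 3.1.** Choose $t>0$ such that the numbers
$$m_k^*=\operatorname{median}\Big\{0,\ \frac{1-tp_k/w_k}{\delta},\ 1\Big\}$$
satisfy $w\cdot m^*=q$. Put $a_k=\operatorname{median}\{tp_k,\ w_k,\ tp_k/(1-\delta)\}$, where the last entry is $+\infty$ if $\delta=1$. The *limit payoff vector* is $u=a/a(N)$.

Such a $t$ exists, because $w\cdot m^*$ is continuous in $t$ and goes from $1$ to $0$. Checking the three cases of the median gives
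$$a_k(1-\delta m_k^*)=tp_k,\qquad a_k>w_k\Rightarrow m_k^*=0,\qquad a_k<w_k\Rightarrow m_k^*=1. \tag{3}$$
Each $m^*_k$ is monotone in $t$, so all admissible values of $t$ give the same $m^*$. By (3), they also give the same $u$.

**Lemma 3.2.** *We have $u=w$ if and only if*
$$(1-\delta)w_k\le(1-\delta q)\,p_k\le w_k\qquad\text{for all }k. \tag{4}$$

*Proof.* If (4) holds, then $t=1-\delta q$ is admissible and gives $a=w$. Conversely, if $u=w$, then (3) gives $w_k(1-\delta m_k^*)=t'p_k$ for some $t'$. Summing over $k$ yields $t'=1-\delta q$, and (4) follows from $0\le m_k^*\le1$. ∎

**Example 3.1.** Take $\delta=1$, $q=1/2$ and equal recognition. Condition (4) then says that every weight is at least half of the average weight. If half of the players have weight $1$ and the others have weight $9$, the condition fails, and the limit payoffs are in the ratio $4:9$. ∎

### 3.2 The rate of convergence

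We first show what cannot be expected.

**Claim 3.3.** *Let $\delta=1$. There are two sequences of games with $\Delta\to0$, $q\to1/2$ and $u=w$, having equilibria $v$ as follows.*

1. *In the first, recognition is equal, $\eta=1/2$, and $\|v-u\|_1\ge\frac3{16}\sqrt\Delta$.*
2. *In the second, $\eta=\Delta$ and $\|v-u\|_1=4/15$.*

*Proof.* We describe the games with unnormalized weights.

(1) Let $\ell$ be a multiple of $3$, let $n=\ell^2$, and let $\epsilon=1/(2\ell)$. Take $n$ heavy players of weight $3$ and $n$ light players of weight $1-\epsilon$. The quota is $Q=2n+2\ell-\frac12$. Give each heavy player the payoff $3/(4n)$ and each light player the payoff $1/(4n)$.

For every $S$, the number $4n\,v(S)$ is an integer that is at least the weight of $S$. Hence it is at least $2n+2\ell$ if $S$ wins. Equality holds for coalitions of $\ell$ light and $(2n+\ell)/3$ heavy players, and these have weight exactly $Q$. Let each proposer choose uniformly among those that contain her. Then $s_i=(1-\ell/n)/2$. By symmetry, $z_k=1-\ell/n$ for light players and $z_k=(1-\ell/n)/3$ for heavy ones. So (2) holds.

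Condition (4) reduces to $n\epsilon\le2\ell-\frac12$, which is true. Thus $u=w$. We have $\Delta\le1/\ell^2$, we may take $\eta=1/2$, and
$$\|v-w\|_1=2\Big(\frac14-\frac{1-\epsilon}{4-\epsilon}\Big)\ge\frac{3\epsilon}8=\frac3{16\ell}.$$

(2) Let $n=4r$ and $j=3r-1$. Take $n$ heavy players of weight $2$ and $n$ light players of weight $1$, with quota $6r+1$. A proposer can thus leave out weight at most $2j+1$. Let the recognition probability be $4j/(n(4j+1))$ for heavy players and $1/(n(4j+1))$ for light ones. Let their payoffs be $4/(5n)$ and $1/(5n)$, respectively.

It is optimal to leave out $j$ heavy players and one light player, and each proposer chooses them uniformly among the other players. Then $s_i=(4j+1)/(5n)$, while $z_k=j/n$ for heavy players and $z_k=1/n$ for light ones. So (2) holds. Condition (4) holds as well, and $\min_k p_k/w_k=1/(n-1)>\Delta$. Finally, $\|v-w\|_1=2(\frac13-\frac15)=\frac4{15}$. ∎

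The main result of this section matches both parts of the claim up to constant factors.

**Theorem 3.4.** *For every $\delta$, every equilibrium satisfies*
$$\|v-u\|_1\le\sqrt{\frac{8\Delta}{\eta(1-q)}}.$$

The idea is to evaluate the equilibrium coalitions at the prices $u$, and the fractional coalition $m^*$ at the prices $v$. Each is nearly optimal at its own prices. The next lemma turns this into a bound on the distance.

**Lemma 3.5.** *Let $p,u,v$ be positive probability vectors with $p\ge\kappa u$, where $\kappa>0$. Put $A=\sum_kp_ku_k/v_k$ and $B=\sum_kp_kv_k/u_k$. If $AB\le1+\xi$, then $\|u-v\|_1\le\sqrt{2\xi/\kappa}$.*

*Proof.* Write $p=\kappa u+r$, where $r\ge0$ has total mass $1-\kappa$. Let $\chi=\sum_k(u_k-v_k)^2/v_k$. Then
$$A=\kappa(1+\chi)+\sum_kr_ku_k/v_k,\qquad B=\kappa+\sum_kr_kv_k/u_k.$$
By Cauchy–Schwarz, $\sqrt{AB}\ge\kappa\sqrt{1+\chi}+1-\kappa$. Therefore $\sqrt{1+\chi}\le1+\xi/(2\kappa)$. If $\xi/\kappa\ge2$, the lemma is trivial. Otherwise we get $\chi\le2\xi/\kappa$, and $\|u-v\|_1^2\le\chi$ by Cauchy–Schwarz again. ∎

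*Proof of Theorem 3.4.* Let $\epsilon=\Delta/(1-q)$. We may assume $\epsilon<1/2$, since otherwise the bound is at least $2$.

Let $\nu_k=\mu_k-p_k$ be the probability that $k$ is bought by another player. Let $\sigma_k=s_k+\delta v_k$ be the share that $k$ keeps as proposer. Equation (2) becomes
$$v_k(1-\delta\nu_k)=p_k\sigma_k. \tag{5}$$
The partners of any proposer have weight at least $q-\Delta$, so $w\cdot\nu\ge q-\Delta$.

Consider the fractional problem $L=\min\{v\cdot m: m\in[0,1]^N,\ w\cdot m\ge q\}$, and put $s=1-\delta L$. It is solved by buying players in increasing order of $v_k/w_k$. Let $\theta$ be this ratio for the last player bought. The remaining weight $1-q$ costs at least $\theta$ per unit, so $s\ge1-L\ge\theta(1-q)$. Rounding up the last player gives a winning coalition of cost at most $L+\theta\Delta$, which any proposer can join. Hence
$$\sigma_k\ge s-\theta\Delta\ge(1-\epsilon)s. \tag{6}$$

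Now let $Z=a(N)$. By (3), $(a_k-w_k)(\nu_k-m_k^*)\ge0$ for all $k$. Summing gives $a\cdot\nu\ge a\cdot m^*-\Delta$. Also by (3),
$$t=\sum_ka_k(1-\delta m_k^*)\ge\sum_kw_k(1-m_k^*)=1-q.$$
Combining these facts with (5) and (6),
$$(1-\epsilon)sA\le\sum_ku_k(1-\delta\nu_k)\le\frac{t+\Delta}Z\le(1+\epsilon)\frac tZ.$$
In the other direction, $m^*$ is feasible for the fractional problem, so
$$\frac tZ\,B=\sum_kv_k(1-\delta m_k^*)\le s.$$
Multiplying the two inequalities gives $AB\le(1+\epsilon)/(1-\epsilon)\le1+4\epsilon$.

It remains to show that $p\ge\eta u$. By (1), $a_k\ge w_k\min\{1,t\eta/(1-\delta)\}$, so either $Z\ge1$ or $Z\ge t\eta/(1-\delta)$. In the first case we use $Z\ge t$ and $a_k\le\max\{tp_k,w_k\}$, which give $u_k\le\max\{p_k,w_k\}\le p_k/\eta$. In the second case we use $a_k\le tp_k/(1-\delta)$, which again gives $u_k\le p_k/\eta$. Lemma 3.5 with $\kappa=\eta$ and $\xi=4\epsilon$ completes the proof. ∎

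### 3.3 A faster rate in non-degenerate games

The games in Claim 3.3(1) lie close to the boundary of condition (4). Away from the boundary, convergence is faster.

**Theorem 3.6.** *Suppose that for some $\gamma>0$,*
$$(1-\delta+\gamma)w_k\le(1-\delta q)\,p_k\le(1-\gamma)w_k\qquad\text{for all }k.$$
*If $\Delta$ is small enough in terms of $q$ and $\gamma$, then every equilibrium satisfies $\|v-w\|_1\le16\Delta/\gamma$.*

For $p=w$ the hypothesis holds with $\gamma=\delta(1-q)$. The order $\Delta$ in the theorem cannot be improved. Take an odd number $n$ of players with equal recognition, $\delta=1$ and $q=1/2$. Give two of them the weights $(1\pm\frac13)/n$ and all others the weight $1/n$. This is the simple majority game, so equal payoffs form an equilibrium, at distance $2/(3n)$ from $w$. The hypothesis holds with $\gamma=1/4$.

## 4 Analysis of games with large players

### 4.1 The oceanic model

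Partition $N$ into a set $M$ of *major* players and a set $O$ of *minor* players. In this section,
$$\alpha=w(O)>0,\qquad \Delta=\max_{k\in O}\max\{w_k,p_k\}.$$
In the oceanic game, each minor player $k$ is replaced by a continuum of identical voters with total weight $w_k$ and total recognition probability $p_k$. Any fraction of this class can be bought, and the vote of a minor proposer is negligible.

**Definition 4.1.** Let $K_i^*$ consist of all $m\in[0,1]^N$ such that $w\cdot m\ge q$, such that $m_j\in\{0,1\}$ for every $j\in M$, and such that $m_i=1$ if $i\in M$. An *oceanic equilibrium* is defined as in Definition 2.1, with $K_i^*$ in place of $K_i$.

We denote its payoffs by $u$ and its surpluses by $s_i^*$. When $M=\emptyset$, (3) shows that the vector of Definition 3.1 is an oceanic equilibrium payoff vector, with every proposer buying $m^*$.

### 4.2 Uniqueness and convergence

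**Theorem 4.2.** *The oceanic game has a unique equilibrium payoff vector $u$. Every equilibrium of the finite game satisfies*
$$\|v-u\|_1\le C\sqrt\Delta,$$
*where $C$ depends only on $q$, $\eta$ and a positive lower bound on $\alpha$.*

The rate is optimal by Claim 3.3.

Splitting a minor class into parts with the same ratio $p_k/w_k$ preserves an oceanic equilibrium, if its payoff is divided in the same proportions. So, by uniqueness, the oceanic payoffs of the major players depend on the ocean only through the total weight having each ratio. In particular, fix the major players, and let the minor players be recognized in proportion to their weights. Then the payoffs of the major players converge as the minor weights tend to zero, to a limit that does not depend on how the ocean is divided. No quota is exceptional.

The proof has two ingredients. The first shows that small players cannot become expensive. Below, $c$ and $C$ are positive constants that depend only on the parameters in the theorem. Let $V$ be the set of veto players. Put $\tau=1-\delta$ if $V\ne\emptyset$, and $\tau=1$ otherwise.

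**Lemma 4.3.** *Suppose that $\Delta\le\min\{1-q,\alpha/2\}$ and that (1) holds on $O\cup V$. Let $x$ be the payoffs, and $s_i$ the surpluses, in an equilibrium of either the finite or the oceanic game. Then:*

1. *$c\tau\le s_i\le C\tau$ for all $i$, and $x(N\setminus V)\le C\tau$.*
2. *$x(T)\le C\tau\,(p(T)+\Delta)$ for every $T\subseteq N\setminus V$ on which (1) holds.*

*Proof.* (1) Start from the singletons of $N\setminus V$, and merge two sets whenever their union has weight at most $1-q$. We end with at most $b=1+2/(1-q)$ sets. A proposer can leave out all members of any one of them, other than herself. So
$$s_i\ge1-\delta+\frac\delta b\,x\big(N\setminus(V\cup\{i\})\big)\ge\frac1b\,x\big(N\setminus(V\cup\{i\})\big). \tag{7}$$

Suppose first that $V=\emptyset$. The upper bounds are trivial, and by (7) it suffices to bound $1-x_i$ from below. If $x_i>1/2$, every other proposer can leave out $i$ and has surplus above $1/2$. Then
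$$1-x_i\ge\sum_{k\ne i}p_ks_k\ge\frac{1-p_i}2\ge\frac{\eta(\alpha-\Delta)}2\ge\frac{\eta\alpha}4.$$

Suppose next that $j\in V$. Then $j$ is a major player and belongs to every winning coalition. Hence $\mu_j=1$ and $s_j\ge s_i\ge\tau$ for all $i$. By (2), $s_j=\tau x_j/p_j\le\tau/(\eta(1-q))$. Applying (7) to $j$ bounds $x(N\setminus V)$.

(2) By (1), (2) and the first part,
$$\sum_{k\in O}\frac{w_k}{z_k}\le\frac1\eta\sum_{k\in O}\frac{x_k}{s_k}\le C.$$
By Cauchy–Schwarz, $\sum_{k\in O}w_kz_k\ge4\beta$ for some constant $\beta>0$.

We may assume $p(T)\le\eta\beta/2$, since otherwise the first part suffices. Players with $z_k\ge\beta/2$ satisfy $x_k=p_ks_k/z_k\le C\tau p_k$. So it remains to bound $x(T')$, where $T'=\{k\in T:z_k<\beta/2\}$. We may assume $T'\neq\emptyset$, and then $1-\delta<\beta/2$.

Draw a proposer according to $p$, and her coalition $m$ according to her lottery. Since $z_k\le1-\mu_k+(1-\delta)$, the expected minor weight left unbought is at least $3\beta$. This weight is at most $1$, so it is at least $\beta$ with probability at least $2\beta$. Let $G$ be the event that this happens and that the proposer is not in $T'$. Then $\Pr[G]\ge3\beta/2$.

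On $G$, the proposer could drop all that she bought from $T'$, which has weight at most $w(T')\le\beta/2$. She could replace it with unbought minor weight, taken in increasing order of price per unit. She would need weight at most $w(T')+\Delta$, at an average price of at most $x(O)/\beta$. Since $m$ is optimal,
$$\sum_{k\in T'}x_km_k\le(w(T')+\Delta)\,x(O)/\beta\qquad\text{on }G.$$
For $k\in T'$ we have $\mathbb E[m_k\mathbf 1_G]\ge\Pr[G]-(1-\mu_k)\ge\Pr[G]-z_k\ge\beta$. Taking expectations gives $x(T')\le C\tau(p(T)+\Delta)$. ∎

The second ingredient is a stability property. It shows that the payoffs of an approximate oceanic equilibrium are nearly proportional to those of an exact one.

**Lemma 4.4.** *Let $u$ be the payoffs in an oceanic equilibrium. Let $v$ be the payoffs, and $s_i$ the surpluses, in an equilibrium of either game. Suppose that for some $\zeta\ge0$,*
$$1-\delta\,v\cdot m\le(1+\zeta)s_i\qquad\text{for all }i\text{ and all }m\in K_i^*. \tag{8}$$
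*Put $\rho_i=v_i/u_i$ and $d_{ij}=\min\{1,|\ln\rho_i-\ln\rho_j|\}$. Then*
$$\sum_{i,j}p_ip_jd_{ij}^2\le18\,\zeta\,\frac{\max_is_i^*}{\min_is_i^*}.$$

*Proof.* Let $\mu^*$ be the inclusion probabilities in the oceanic equilibrium. Call a random pair $(i,m)$ *supporting* if $i$ has law $p$, the vector $m$ minimizes $u\cdot m$ over $K_i^*$, and $\mathbb E[m]=\mu^*$. The oceanic equilibrium provides such a pair. Define
$$y_k(m)=(1-\delta m_k)u_k,\qquad D(i,m)=\sum_ky_k(m)\,d_{ik}^2,\qquad \bar s=\sum_ip_is_i^*.$$

*Step 1: every supporting pair satisfies $\mathbb E\,D(i,m)\le3\zeta\bar s$.* We have $\sum_ky_k(m)=s_i^*$, and $\mathbb E\,y_k(m)=p_ks_k^*$ by (2). Therefore
$$\mathbb E\sum_ky_k(m)=\bar s,\qquad \mathbb E\sum_ky_k(m)\ln\frac{\rho_k}{\rho_i}=0.$$
Let $\mu$ and $z$ refer to the equilibrium with payoffs $v$. By (8) and (2),
$$\mathbb E\sum_ky_k(m)\frac{\rho_k}{\rho_i}=\mathbb E\,\frac{1-\delta\,v\cdot m}{\rho_i}\le(1+\zeta)\sum_iu_iz_i=(1+\zeta)(1-\delta\,u\cdot\mu)\le(1+\zeta)\bar s.$$
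The last inequality holds because, in that equilibrium, each proposer $i$ uses only coalitions in $K_i^*$. It follows that
$$\mathbb E\sum_ky_k(m)\,\varphi(\rho_k/\rho_i)\le\zeta\bar s,\qquad\text{where }\varphi(r)=r-1-\ln r.$$
The elementary bound $\varphi(r)\ge\frac13\min\{1,|\ln r|\}^2$ finishes this step.

*Step 2: exchanging coalitions.* Take two independent copies $(i,m)$ and $(j,m')$ of a supporting pair. Let $F$ be the event that $m\in K_j^*$ and $m'\in K_i^*$. On $F$, each proposer could have used the coalition of the other. So the two coalitions have the same cost, and $m'$ is optimal for $i$.

Let $m''=m'$ on $F$, and $m''=m$ otherwise. The event $F$ is symmetric in the two copies, so $m''$ has the same law as $m$. Hence $(i,m'')$ is also a supporting pair. On $F$, the triangle inequality for $d$ gives
$$s_j^*d_{ij}^2=\sum_ky_k(m')\,d_{ij}^2\le2D(i,m'')+2D(j,m').$$
By Step 1, $\mathbb E[d_{ij}^2\mathbf 1_F]\le12\zeta\bar s/\min_ks_k^*$.

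*Step 3: the remaining pairs.* If $m\notin K_j^*$, then $j$ is a major player with $m_j=0$. In that case $y_j(m)=u_j\ge p_js_j^*$. Averaging over $j$ first,
$$\mathbb E\big[d_{ij}^2\mathbf 1_{\{m\notin K_j^*\}}\big]=\mathbb E\sum_{j\in M:\,m_j=0}p_jd_{ij}^2\le\frac{\mathbb E\,D(i,m)}{\min_ks_k^*}\le\frac{3\zeta\bar s}{\min_ks_k^*}.$$
The event $m'\notin K_i^*$ is symmetric. Adding the three contributions proves the lemma. ∎

*Proof of Theorem 4.2.* Existence follows from Fact 2.2. If $v$ is a second oceanic payoff vector, then (8) holds with $\zeta=0$. By Lemma 4.4, $\rho$ is constant, so $v=u$.

Now let $v$ come from the finite game. We may assume that $\Delta$ is small enough for Lemma 4.3. Let $m\in K_i^*$. Without increasing its cost, we can rearrange its minor coordinates greedily so that at most one is fractional. Rounding that coordinate up and adding $i$ gives a member of $K_i$. The extra cost is at most $2\max_{k\in O}v_k\le C\tau\Delta$. Since $s_i\ge c\tau$, condition (8) holds with $\zeta=C\Delta$.

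Lemmas 4.3 and 4.4 now give $\sum_{i,j}p_ip_jd_{ij}^2\le C\Delta$. Choose $j$ with $\sum_ip_id_{ij}^2\le C\Delta$, and write $r=\rho_j$ and $d_i=d_{ij}$. Then $\sum_ip_id_i\le C\sqrt\Delta$.

For $x\in\{u,v\}$ and every $T\subseteq N$, we have $x(T)\le C(p(T)+\Delta)$. This is Lemma 4.3 if $T\cap V=\emptyset$, and otherwise it follows from $p(T)\ge\eta(1-q)$. Hence
$$\sum_ix_id_i=\int_0^1x(\{i:d_i>h\})\,dh\le C\Big(\sum_ip_id_i+\Delta\Big)\le C\sqrt\Delta.$$
Since $|v_i-ru_i|\le d_i(v_i+ru_i)$, the quantity $R=\|v-ru\|_1$ is at most $(1+r)C\sqrt\Delta$. Both $u$ and $v$ sum to one, so $|r-1|\le R$. Finally,
$$(1+r)(v-u)=2(v-ru)+(r-1)(v+u),$$
which gives $\|v-u\|_1\le4R/(1+r)\le C\sqrt\Delta$. ∎

### 4.3 Recognition proportional to weight

For $p=w$ we can decide exactly when the limit is proportional. The next theorem is an oceanic counterpart of the finite characterization of Montero (2017). The reweighting of lotteries in its proof comes from Montero (2006).

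**Theorem 4.5.** *Let $p=w$. Then $u=w$ if and only if there is a random set $A\subseteq M$ such that $q-\alpha\le w(A)\le q$ always, and $\Pr[j\in A]=q$ for every $j\in M$. For $q=1/2$, this holds if and only if $M$ can be partitioned into two sets, each of weight at most $1/2$.*

*Proof.* Given $A$, let $m$ be its indicator on $M$, and put $m_k=(q-w(A))/\alpha$ on $O$. Then $w\cdot m=q$, and $\mathbb E\,m_i=q$ for all $i\in N$. Let proposer $i$ use the law of $m$ reweighted by the density $m_i/q$. Since $\sum_ip_im_i/q=1$, the coalition formed has the same law as $m$. At the prices $w$ all these coalitions are optimal, and $z_k=s_k^*=1-\delta q$. So (2) holds.

Conversely, suppose that $u=w$, and let $q_i=\min_{m\in K_i^*}w\cdot m$. Equation (2) gives $\mu_i=q_i$. All minor players have the same value of $q_i$, and it is the smallest one. If it exceeded $q$, no optimal coalition would contain any minor weight, contradicting $\mu_i=q_i>0$. So it equals $q$.

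Suppose that $\bar q=\max_iq_i>q$, and let $J\subseteq M$ be the set of maximizers. A proposer outside $J$ never includes a member $j$ of $J$, because her coalition has weight below $q_j$. Hence $\bar q=\mu_j\le w(J)$. But a minor proposer wins without $J$, so $w(J)\le1-q\le q$, a contradiction. Thus every coalition formed has weight $q$, and $\mu_i=q$ for all $i$. Its major members form the required set $A$.

For $q=1/2$, the constraints on $A$ say that both $A$ and $M\setminus A$ have weight at most $1/2$. Given one such partition, we can choose either side with probability $1/2$. ∎

**Example 4.1.** Let $q=1/2$, and let there be one major player, of weight $w_1<1/2$. Her bargaining payoff tends to $w_1$, whereas her Shapley value tends to $w_1/(1-w_1)$ (Milnor and Shapley, 1978). Two major players below the quota also receive exactly their weights in the limit. With three major players of equal weight in $(1/4,1/3)$, proportionality fails. ∎

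### 4.4 Equal recognition

Under equal recognition, a major player violates (1) for any fixed $\eta$ as the legislature grows. We treat this case separately, when $\delta=1$ and the major players together cannot win. A major player then earns the cost of replacing her with minor votes.

For a price vector $x$ on $O$, let
$$H_x(y)=\max\{x\cdot z: z\in[0,1]^O,\ w\cdot z\le y\}$$
be the largest saving from leaving out minor weight $y$. Choose $t$ such that $\sum_{k\in O}\min\{w_k,tp_k\}=1-q$, and define
$$a_k=\max\{w_k,tp_k\}\quad(k\in O),\qquad a_j=H_a(1-q)-H_a(1-q-w_j)\quad(j\in M).$$

**Theorem 4.6.** *Let $\delta=1$ and $w(M)<q$. Suppose that (1) holds on $O$, and that $p_j\le\Delta$ for all $j\in M$. Then every equilibrium satisfies $\|v-a/a(N)\|_1\le C\sqrt\Delta$, where $C$ depends only on $q$, $\eta$ and the weights of the major players.*

The function $H_a$ is concave, with slope at least $1$ on $[0,1-q]$. So $a_j/w_j$ is at least $1$ and is nondecreasing in $w_j$. When very light players earn a premium for their proposal power, a sufficiently large party earns a premium too, because replacing it requires buying some of them.

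## 5 General voting rules

Now let the winning coalitions form any nonempty upward closed family that does not contain the empty set. This includes bicameral and double-majority rules. Definition 2.1 and Fact 2.2 are unchanged.

Let $m^*$ maximize the concave function $\sum_kp_k\ln(1-\delta m_k)$ over the convex hull of the indicator vectors of the winning coalitions. Put $z_k^*=1-\delta m_k^*$. These numbers are positive, since either $\delta<1$ or there is no veto player. Let $u$ be the probability vector proportional to $(p_k/z_k^*)_k$.

**Theorem 5.1.** *Every equilibrium satisfies*
$$\|v-u\|_1\le\sqrt{\frac{2\delta\max_kp_k}{\min_kz_k^*}}.$$
*In particular, for $\delta<1$ the distance is at most $\sqrt{2\delta\max_kp_k/(1-\delta)}$, whatever the voting rule.*

*Proof.* Write $u_k=s^*p_k/z_k^*$, where $s^*$ is the normalizing constant. The first-order condition at $m^*$, in the direction of $\mu$, gives $\sum_kp_kz_k/z_k^*\le1$. That is, $u\cdot z\le s^*$.

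Let $s=1-\delta\min_Sv(S)$, with the minimum taken over all winning coalitions. A proposer can join a cheapest one, so $s_k\ge s-\delta v_k$. In the notation of Lemma 3.5,
$$sA-\delta\,p\cdot u\le\sum_k\frac{p_ks_ku_k}{v_k}=u\cdot z\le s^*,\qquad s^*B=v\cdot z^*\le s.$$
Thus $AB\le1+\delta\max_kp_k/s^*$. Apply Lemma 3.5 with $\kappa=\min_kz_k^*/s^*$. ∎

## 6 Conclusions

We have determined the limit of Baron–Ferejohn payoffs in weighted voting games without replication, when recognition probabilities are at least a constant fraction of the weights.

1. With small players only, the limit is given by an explicit formula. It is proportional exactly under condition (4).
2. The optimal error bound is of order $\sqrt\Delta$. It improves to order $\Delta$ when (4) holds with a margin.
3. With large players, the limit is the unique payoff vector of the oceanic game, and the optimal rate is again $\sqrt\Delta$.
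4. For general voting rules with discounting and small recognition probabilities, the limit is given by a concave program.

### 6.1 Future work

Theorem 4.6 leaves out the case in which rarely recognized major players can win on their own. We have also assumed a common discount factor, and the oceanic limit with unequal patience remains open. Finally, we do not know the best dependence on the quota and on the size of the ocean in Theorem 4.2.

## A Missing proofs from Sections 2 and 3

### A.1 Proof of Fact 2.2

Given a probability vector $v$ and points $m^i\in\operatorname{conv}K_i$, define
$$v_k'=p_k(1-\delta\,v\cdot m^k)+\delta v_k\sum_ip_im_k^i.$$
This is again a probability vector. Map $(v,(m^i)_i)$ to $v'$, together with the sets of minimizers of $v\cdot m$ over $\operatorname{conv}K_i$. Kakutani's theorem gives a fixed point. Each $m^i$ is then the mean of a lottery over minimizers in $K_i$, so we have an equilibrium.

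If $\delta<1$, then $s_i\ge1-\delta>0$. Let $\delta=1$, and suppose that $s_i=0$. Proposer $i$ can leave out any other player, so $v_k=0$ for all $k\ne i$. Every such $k$ can leave out $i$, so $s_k=1$ and $v_k\ge p_k>0$, a contradiction. Thus all surpluses are positive, and by (2) so are all $v_k$ and $z_k$. ∎

### A.2 Proof of Theorem 3.6

We keep the notation $\nu,\sigma,L,\theta$ from the proof of Theorem 3.4. Implied constants depend only on $q$ and $\gamma$. Put $e_k=v_k-\theta w_k$, with positive and negative parts $e_k^+$ and $e_k^-$.

The greedy solution gives $L=\theta q-\sum_ke_k^-$. Hence, for every set $T$,
$$v(T)-L=\theta(w(T)-q)+\sum_{k\in T}e_k^++\sum_{k\notin T}e_k^-.$$
Let $T$ be the set of partners of a proposer in equilibrium. Then $w(T)\ge q-\Delta$ and $v(T)\le L+\theta\Delta$. It follows that $|v(T)-L|\le\theta\Delta$, and that the last two sums total at most $2\theta\Delta$. Averaging over $T$,
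$$\sum_k\big(\nu_ke_k^++(1-\nu_k)e_k^-\big)\le2\theta\Delta. \tag{9}$$

The hypothesis implies (4), and also (1) with $\eta=\gamma$. So $\|v-w\|_1=O(\sqrt\Delta)$ by Theorem 3.4. Clearly $|L-q|\le\|v-w\|_1$. The players with $v_k/w_k\ge\theta$ have total weight at least $1-q$, and so do those with $v_k/w_k\le\theta$. Therefore $|\theta-1|\le\|v-w\|_1/(1-q)$.

Consequently $\sigma_k/\theta=(1-\delta q)(1+O(\sqrt\Delta))$, uniformly in $k$. For small $\Delta$ we obtain $\theta\le2$ and
$$1-\delta+\frac\gamma2\le\frac{p_k\sigma_k}{\theta w_k}\le1-\frac\gamma2.$$
By (5), $e_k>0$ now implies $\nu_k\ge\gamma/2$, and $e_k<0$ implies $1-\nu_k\ge\gamma/2$. Thus (9) gives $\|e\|_1\le8\Delta/\gamma$. Since $\sum_ke_k=1-\theta$, we conclude that $\|v-w\|_1\le2\|e\|_1\le16\Delta/\gamma$. ∎

## B Missing proofs from Section 4

### B.1 Proof of Theorem 4.6

Constants may now depend on the weights of the major players, and we may assume that $\Delta$ is small. Write $h=1-q$ and $H=H_v$. There is no veto player, so $w_j\le h$ for $j\in M$. Also $h<\alpha$, so $t$ exists.

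Lemma 4.3 gives $s_i\ge c$ for all $i$, and $v_k\le C\Delta$ for $k\in O$. Moreover, $v_k\ge p_ks_k\ge cw_k$ for $k\in O$. So the concave function $H$ has slope at least $c$ on $[0,h]$.

Suppose that a proposer leaves out exactly the set $P$ of major players, where $w(P)\le h$ and she is not in $P$. By greedy rounding, her best surplus subject to this choice lies in the interval
$$\big[\,v(P)+H(h-w(P))-C\Delta,\ \ v(P)+H(h-w(P))\,\big]. \tag{10}$$

**Major players.** Put $g_j=H(h)-H(h-w_j)$, so that $g_j\ge cw_j$. Since $z_j>0$, player $j$ belongs to the set $P$ of some optimal proposal. Comparing $P$ with $P\setminus\{j\}$ in (10), and using concavity,
$$v_j\ge H(h-w(P)+w_j)-H(h-w(P))-C\Delta\ge g_j-C\Delta.$$
Hence $v_j\ge c$, and $z_j=p_js_j/v_j\le C\Delta$. Since also $p(M)\le C\Delta$, some minor proposer optimally includes all the major players. Comparing $\emptyset$ with $\{j\}$ in (10) for this proposer gives $v_j\le g_j+C\Delta$. Thus
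$$|v_j-g_j|\le C\Delta\qquad(j\in M). \tag{11}$$

**Minor players.** In this paragraph all vectors are restricted to $O$. Put $z_k^*=\min\{1,tp_k/w_k\}$. Then $a_kz_k^*=tp_k$ and $w\cdot z^*=h$.

The equilibrium satisfies $w\cdot z\le h$. Also $(a_k-w_k)(z_k^*-z_k)\ge0$ for every $k$. So $a\cdot z\le a\cdot z^*=t\,p(O)$. By (10), $s_k\ge H(h)-C\Delta$. Therefore
$$(H(h)-C\Delta)\sum_{k\in O}p_k\frac{a_k}{v_k}\le a\cdot z\le t\,p(O),\qquad t\sum_{k\in O}p_k\frac{v_k}{a_k}=v\cdot z^*\le H(h).$$
Here $H(h)\ge c$ and $p(O)\ge1-C\Delta$. Multiplying the two inequalities shows that the probability vectors $p/p(O)$, $a/a(O)$ and $v/v(O)$ satisfy the hypothesis of Lemma 3.5 with $\xi=C\Delta$. We can take $\kappa=\eta\alpha$, because $a_k/a(O)\le\max\{w_k/\alpha,\ p_k/p(O)\}$. So $v/v(O)$ and $a/a(O)$ are within $C\sqrt\Delta$ of each other on $O$.

**Combining the bounds.** The value $H_x(y)$ is positively homogeneous in $x$, and it is $1$-Lipschitz in $x$ for the $\ell_1$ norm. Together with (11) and $v(O)\ge c$, this shows that $v/v(O)$ and $a/a(O)$ are within $C\sqrt\Delta$ on all of $N$. Both vectors have total mass at least one, so normalizing them at most doubles their distance. ∎
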